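\documentclass{amsart}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rmax}{\operatorname{r_{max}}}

\begin{document}

\title[Maximum rank of ternary forms from a grid]{The leading term for maximum rank of\\ternary forms from a grid of roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, let $\rmax(3,d)$ be the largest Waring rank of a ternary form of degree $d>0$. De~Paris showed that $\rmax(3,d)\le\left\lfloor\left(d^2+6d+1\right)/4\right\rfloor$, whence $\rmax(3,d)=d^2/4+O(d)$. We give a short, self-contained proof of the same bound in every degree. It rests on a dimension count and on one linear relation among powers of linear forms, indexed by a grid of roots of unity.
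\end{abstract}

\maketitle

\textbf{Keywords:} Waring problem, maximum rank, ternary form.

\medskip
\textbf{MSC2010:} 15A21, 15A69, 14N05.

\section{Introduction}

How many $d$th powers of linear forms are needed to write an arbitrary form of degree $d$ in $n$ indeterminates, over an algebraically closed field of characteristic zero? The answer is denoted by $\rmax(n,d)$. It is known in few cases when $n,d\ge3$. For example, $\rmax(3,4)=7$ by \cite{K}, and $\rmax(3,5)=10$ by \cite{D1} and \cite{BuT}.

For ternary forms of any degree, monomials give $\rmax(3,d)\ge\left\lfloor(d+1)^2/4\right\rfloor$ (see \cite{CCG}), and the examples in \cite{BuT} and \cite{D3} raise this number by one for $d\ge2$. The general theorem of Blekherman and Teitler \cite{BlT} gives an upper bound that grows like $d^2/3$. De~Paris \cite{D2} determined the leading term by proving that
\begin{equation}\label{Goal}
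\rmax(3,d)\le\left\lfloor\frac{d^2+6d+1}4\right\rfloor\qquad\text{for all }d>0\;.
\end{equation}
His proof, the only one we are aware of, chooses $d$ lines adapted to the given form and builds a decomposition one line at a time. At each step a binary form is decomposed and lifted, and the induction has to keep the binary forms on all the remaining lines sufficiently general.

Here we prove \eqref{Goal} with no induction and no theory of binary decompositions, using one configuration of points for all forms of a given degree. Up to a change of coordinates, every nonzero form is as close as we please to a $d$th power. So it is enough to find a decomposition of \emph{one $d$th power} that can be deformed to a decomposition of every nearby form. Such a decomposition is necessarily very redundant, and a rectangular grid supplies it.

Quartics illustrate the whole argument. The ten linear forms $X\pm Y+\eta Z$, with $\eta^5=1$, make a $2\times5$ grid in the projective plane. Their fourth powers satisfy a linear relation with no zero coefficient, so one of them is a combination of the other nine. Moving these nine summands deforms the sum in all directions but one, because the only quartic curve singular at the nine points is the pair of lines through them, counted twice. A tenth summand provides the missing direction. Thus every ternary quartic has rank at most $10$, which is \eqref{Goal} for $d=4$. In degree $d$ we use a grid of size $\lceil d/2\rceil\times\left(\lfloor d/2\rfloor+3\right)$, and the extra summand is needed only when $d$ is even.

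The local-to-global principle is not ours. Buczy\'nski and Micha{\l}ek \cite[Lemma~2.1]{BM} observe that a decomposition of zero at which the sum map has surjective differential bounds the rank of every point, and they apply this to three-way tensors. Brosch and Shapiro \cite[Lemma~2]{BS} use the same principle, with orbits of a group of roots of unity, for sums of $k$th powers of forms; for the Waring rank of ternary forms of degree $d$ their theorem gives the bound $d^2$. Degenerating a form by rescaling variables is also a known device: compare \cite[Section~6]{BS} and the use of closed orbits in \cite{BHMT}. Our Lemma~\ref{Local} is a variant of the criterion in \cite{BM} that incorporates such a degeneration. Grids of roots of unity are familiar from decompositions of monomials \cite{CCG,BBT}, and the relation we use is an instance of the Cayley--Bacharach property of complete intersections \cite{EGH}. What we add is the observation that a suitable grid, with one point removed, gives exactly \eqref{Goal}.

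We do not lower the bound of \cite{D2}, and our argument, unlike the one given there, does not place the points of the final decomposition along lines.

\section{Preparation}

Throughout, $\K$ is an algebraically closed field of characteristic zero and $d$ is a positive integer. Let $S_\bullet=\K[X,Y,Z]$ and $S^\bullet=\K[x,y,z]$, with homogeneous components $S_d$ and $S^d$. A polynomial $h\in S^\bullet$ acts on $S_\bullet$ as the operator $\partial_h:=h(\partial/\partial X,\partial/\partial Y,\partial/\partial Z)$, and this makes $S^d$ the dual space of $S_d$. We also regard $h$ as a function on $S_1$, by setting $h(\alpha X+\beta Y+\gamma Z):=h(\alpha,\beta,\gamma)$. Then
\begin{equation}\label{Eval}
\partial_hv^d=\frac{d!}{(d-e)!}\,h(v)\,v^{d-e}\qquad\text{for }h\in S^e,\ v\in S_1,\ e\le d\;.
\end{equation}
The \emph{rank} $\rk f$ of $f\in S_d$ is the smallest number of $d$th powers of linear forms whose sum is $f$. Linear combinations may be used instead of sums, since $\K$ contains $d$th roots. Rank is invariant under invertible linear substitutions.

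\begin{defn}
A form $h\in S^d$ is \emph{singular at} $v\in S_1$ if its three partial derivatives vanish at $v$. By Euler's formula, $h(v)=0$ in this case.
\end{defn}

\begin{rem}\label{Tangent}
We need two classical consequences of \eqref{Eval} with $e=d$. First, a form $h\in S^d$ that annihilates all $d$th powers vanishes identically, so the $d$th powers span $S_d$. Second, differentiating \eqref{Eval} with respect to $v$ shows that $h$ annihilates $v^{d-1}S_1$ if and only if $h$ is singular at $v$.
\end{rem}

\begin{rem}\label{Dim}
Our only input from algebraic geometry is the following pair of inequalities (see \cite[Chapter~I, \S\S1 and 5]{H}). If $V\subseteq\K^m$ is the zero set of $N$ polynomials, and their Jacobian matrix has rank $\rho$ at a point $p\in V$, then the dimension of $V$ at $p$ satisfies
\[
m-N\le\dim_pV\le m-\rho\;.
\]
The left one is Krull's theorem, and the right one bounds the dimension by that of the tangent space.
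\end{rem}

The upper bound will come from the next lemma (cf.\ \cite[Lemma~2.1]{BM}).

\begin{lemma}\label{Local}
Let $v_0,v_1,\ldots,v_r\in S_1$ be nonzero, and suppose that their $d$th powers satisfy a linear relation in which every coefficient is nonzero. Let $\delta$ be the dimension of the space of forms in $S^d$ that are singular at $v_1,\ldots,v_r$. Then $\rk f\le r+\delta$ for all $f\in S_d$.
\end{lemma}
\begin{proof}
After rescaling the $v_i$ and changing coordinates, we may assume that $v_0=X$ and $X^d=v_1^d+\cdots+v_r^d$. By Remark~\ref{Tangent}, the subspace $v_1^{d-1}S_1+\cdots+v_r^{d-1}S_1$ has codimension $\delta$ in $S_d$, and it has a complement spanned by powers $u_1^d,\ldots,u_\delta^d$. Hence the polynomial map
\[
\Phi:(S_1)^r\times\K^\delta\to S_d\;,\qquad
(w_1,\ldots,w_r,\lambda_1,\ldots,\lambda_\delta)\mapsto\sum_{i=1}^rw_i^d+\sum_{j=1}^\delta\lambda_ju_j^d\;,
\]
has surjective differential at $p:=(v_1,\ldots,v_r,0,\ldots,0)$, and $\Phi(p)=X^d$. With $m:=3r+\delta$ and $N:=\dim S_d$, Remark~\ref{Dim} gives
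\begin{equation}\label{Fibre}
\dim_p\Phi^{-1}\left(X^d\right)=m-N\;.
\end{equation}

Now let $f\in S_d$ be nonzero. As a function on $\K^3$ it takes the value $1$, so after an invertible linear substitution in $f$ we may assume that $f(1,0,0)=1$. Put $f_t:=f(X,tY,tZ)$ for $t\in\K$. Then $f_0=X^d$, and $\rk f_t=\rk f$ for $t\ne0$. The set
\[
V:=\left\{(q,t)\in\K^m\times\K\;:\;\Phi(q)=f_t\right\}
\]
is defined by $N$ equations and contains $(p,0)$, so its dimension there is at least $m+1-N$. By \eqref{Fibre}, $V$ is not contained in the hyperplane $t=0$. Thus $f_t=\Phi(q)$ for some $q$ and some $t\ne0$, and $\rk f=\rk f_t\le r+\delta$.
\end{proof}

The lower bound is a special case of the formula of Carlini, Catalisano and Geramita \cite{CCG} for the rank of monomials. For completeness we include an elementary version of their argument.

\begin{lemma}\label{Monomial}
If $k,k'\ge0$ and $k+k'=d-1$, then $\rk\left(XY^kZ^{k'}\right)\ge(k+1)(k'+1)$.
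\end{lemma}
\begin{proof}
Suppose that $f:=XY^kZ^{k'}=v_1^d+\cdots+v_r^d$ with $r<(k+1)(k'+1)$. Then some nonzero linear combination $h$ of the monomials $x^{d-1-i-j}y^iz^j$, with $0\le i\le k$ and $0\le j\le k'$, vanishes at $v_1,\ldots,v_r$. Write $h=x^eg$, where $x$ does not divide $g$. The form $xg$ also vanishes at $v_1,\ldots,v_r$, so \eqref{Eval} gives
\[
0=\partial_{xg}f=\partial_{g(0,y,z)}\left(Y^kZ^{k'}\right)\;.
\]
This is impossible, because $g(0,y,z)$ is a nonzero combination of monomials dividing $y^kz^{k'}$, and these send $Y^kZ^{k'}$ to nonzero multiples of distinct monomials.
\end{proof}

\section{The upper bound}

Set $a:=\lceil d/2\rceil$ and $b:=d+3-a$. Our grid consists of the $ab$ linear forms
\[
v_{\zeta,\eta}:=X+\zeta Y+\eta Z\;,\qquad\zeta^a=1\;,\quad\eta^b=1\;.
\]

\begin{prop}\label{Relation}
We have $\sum_{\zeta,\eta}\zeta\eta\,v_{\zeta,\eta}^d=0$.
\end{prop}
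\begin{proof}
The coefficient of $X^{d-i-j}Y^iZ^j$ in the sum is a multinomial coefficient times $\bigl(\sum_\zeta\zeta^{i+1}\bigr)\bigl(\sum_\eta\eta^{j+1}\bigr)$. It vanishes unless $a$ divides $i+1$ and $b$ divides $j+1$. That would force $i+j\ge a+b-2=d+1$, whereas $i+j\le d$.
\end{proof}

\begin{prop}\label{Singular}
If $h\in S^d$ is singular at every $v_{\zeta,\eta}$ other than $v_{1,1}$, then $h$ is divisible by $\left(y^a-x^a\right)^2$.
\end{prop}
\begin{proof}
The form $P:=y^a-x^a$ defines the $a$ distinct projective lines $y=\zeta x$, and each of them contains at least $b-1$ of the given points. The restriction of $h$ to such a line has a multiple root at each of these points, and $2(b-1)>d$, so the restriction is zero. Hence $h=Pg$ with $g\in S^{d-a}$.

At each of the given points we have $P=0$ and $\partial P/\partial y\ne0$, so $\partial h/\partial y=0$ implies $g=0$. Since $b-1>d-a$, the form $g$ also vanishes on every one of the $a$ lines. Therefore $P$ divides $g$.
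\end{proof}

\begin{prop}\label{Bound}
Every ternary form $f$ of degree $d>0$ satisfies
\[
\rk f\le\left\lfloor\frac{d^2+6d+1}4\right\rfloor\;.
\]
\end{prop}
\begin{proof}
By Proposition~\ref{Relation}, Lemma~\ref{Local} applies to the grid, with $v_0=v_{1,1}$ and $r=ab-1$. Proposition~\ref{Singular} bounds $\delta$.

If $d=2s$, then $a=s$ and $b=s+3$. Since $2a=d$ we have $\delta\le1$, and so $\rk f\le s^2+3s$.

If $d=2s+1$, then $a=s+1$ and $b=s+3$. Since $2a>d$ we have $\delta=0$, and so $\rk f\le s^2+4s+2$.

In both cases the number obtained is $\left\lfloor\left(d^2+6d+1\right)/4\right\rfloor$.
\end{proof}

\begin{prop}
The maximum rank of ternary forms satisfies $\rmax(3,d)=d^2/4+O(d)$.
\end{prop}
\begin{proof}
Lemma~\ref{Monomial} with $k=\lfloor(d-1)/2\rfloor$ gives $\rmax(3,d)\ge\left\lfloor(d+1)^2/4\right\rfloor$, and Proposition~\ref{Bound} gives the matching upper bound.
\end{proof}

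\end{document}
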